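# When One Network Suffices: Sharp Rates for Estimating a Shared Low-Rank Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ weighted networks on $n$ nodes whose common mean has rank $r$, observed under sub-Gaussian noise of scale $\sigma$ with unknown, unequal variances. Yan and Levin (2025b) estimate the shared eigenspace in $\ell_{2,\infty}$ at a coherence-free rate, using four networks and an eigengap condition. They ask whether one network is enough. We show that the answer changes when the largest leverage score crosses $1/2$. Below this threshold, one network attains the minimax rate $\sigma\sqrt{r+\log n}/\lambda$, where $\lambda$ is the signal strength. Above it, for $r\ge2$, every single-network estimator pays an additional $\sigma^2n/\lambda^2$. In rank one without a coherence constraint, the additional term is $(\sigma^3n/\lambda^3)^{1/2}$. A second network removes both terms. These rates are sharp up to constants and need no assumption on eigengaps or the condition number. We also give a single-network entrywise estimator that is minimax optimal at every coherence level when the rank is bounded.

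## 1 Introduction

Networks recorded on the same nodes, such as brain networks of different subjects, often share a low-dimensional structure. Conclusions about individual nodes or edges require estimates of that structure that are accurate row by row and entry by entry. This is hardest at influential nodes, where sample eigenvectors are biased by an amount that depends on the unknown noise variances.

Standard bounds for the spectral estimator accordingly grow with the coherence of the signal (Abbe et al., 2020; Chen et al., 2021b). Liu et al. (2026) describe the bias under a general variance profile and consider an oracle correction. Yan and Levin (2024) remove the dependence on coherence, up to logarithms, for rank one and equal variances under a condition on the eigenvector entries. They conjecture that the dependence is also suboptimal in higher rank. With unequal variances, one can reduce the bias by arranging independent copies into an asymmetric matrix (Chen et al., 2021a; Cheng et al., 2021; Yan and Levin, 2025a). Bao et al. (2026) obtain such a matrix from one observation by splitting its edges, and estimate the eigenvalues consistently when the rank is fixed and all leverage scores vanish.

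Our starting point is Yan and Levin (2025b). Their control networks have the form
$$Y^{(a)}=M+W^{(a)},\quad a=1,\dots,N,\qquad M=U\Lambda U^\top,\tag{1}$$
where $U\in\mathbb R^{n\times r}$ has orthonormal columns. Their treatment networks reduce to this form once the perturbed nodes are deleted. Let $\lambda$ be the smallest modulus of a nonzero eigenvalue of $M$, let $\kappa$ be the condition number, and let $\delta_{\min},\delta_{\max}$ be the extreme eigengaps. The largest leverage score is $h=\|U\|_{2,\infty}^2=\mu r/n$, where $\mu$ is the incoherence parameter.

The last part of their main theorem, made precise in their Section 5, uses four networks to obtain
$$\min_{O}\|\hat U-UO\|_{2,\infty}\lesssim\frac{\kappa r\sigma\log^{7/2}n}{\lambda},\qquad \|\hat M-M\|_\infty\lesssim\sigma\Big(\kappa^2r^{3/2}\sqrt h+\kappa^3r^2h\frac{\delta_{\max}}{\delta_{\min}}\Big)\log^{7/2}n.\tag{2}$$
It requires $\lambda\gtrsim\sigma\sqrt{n\log^3n}$ and $\delta_{\min}\gtrsim\kappa^3r^2\sigma\log^{7/2}n$. Two questions are left open there:

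- What are the $\ell_{2,\infty}$ and $\ell_\infty$ limits for one network, and is coherence-free estimation of $U$ possible?
- Is the dependence on eigengaps necessary?

We strengthen this part of their theorem as follows.

1. For $h$ bounded below $1/2$, one network gives $\ell_{2,\infty}$ error of order $\sigma\sqrt{r+\log n}/\lambda$. Only $\lambda\gtrsim\sigma\sqrt n$ is needed, and the eigenvalues are otherwise arbitrary.
2. The constant $1/2$ is sharp for $r\ge2$. Above it, no coherence-free estimator exists and the plain spectral estimator is minimax optimal. Rank one has a different rate, which we also determine.
3. Two networks give the coherence-free rate for every $h$. So does one network with equal variances, which proves the conjecture of Yan and Levin (2024).
4. One network gives entrywise error of order $\sigma\sqrt{h\log n}$ for bounded rank, without eigengaps or $\kappa$. This is optimal.

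**Notation.** We write $\|\cdot\|$ for the Euclidean and operator norms, $A_i$ for row $i$ of $U$, $\check U$ or $W$ in place of $A$, $\|A\|_{2,\infty}$ for the largest row norm, and $\|A\|_\infty$ for the largest absolute entry. The *leading eigenpairs* of a symmetric matrix are the $r$ with largest absolute eigenvalues. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the margin $\epsilon$ fixed below. For matrices, $O(\cdot)$ refers to the operator norm.

## 2 Setup

Fix $\epsilon\in(0,1/10]$, put $\eta=\epsilon/50$, and let $C_0=C_0(\epsilon)$ be sufficiently large. Let $\mathcal M(r,\lambda,h)$ be the set of symmetric rank-$r$ matrices whose nonzero eigenvalues have modulus at least $\lambda$ and whose eigenvectors satisfy $\|U\|_{2,\infty}^2\le h$.

**Assumption 1.** The matrices $W^{(a)}$ are symmetric. The variables $W^{(a)}_{ij}$, for $i\le j$ and $a\le N$, are independent and satisfy $\mathbb E\exp(tW^{(a)}_{ij})\le\exp(t^2\sigma^2/2)$ for all real $t$.

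**Assumption 2.** $M\in\mathcal M(r,\lambda,h)$, $n\ge C_0$ and $\lambda\ge C_0\sigma\sqrt{n/N}$.

The variances are unknown and may differ across edges and networks. Estimators may use $r$, $\sigma$ and $\epsilon$. Assumption 1 covers Gaussian noise and noise bounded by $\sigma$. Yan and Levin (2025b) also allow entries much larger than their standard deviation, and Proposition 9 treats that case for bounded $r$ and $\kappa$. Set
$$p=r+\log n,\qquad\rho=\frac{\sigma\sqrt p}{\lambda},\qquad d(\hat U,U)=\min_{O^\top O=I}\|\hat U-UO\|_{2,\infty}.$$
As in (2), $\hat U$ need not have orthonormal columns.

**Definition 1.** The minimax error $\mathfrak R_N$ is the infimum of those $t$ for which some, possibly randomized, estimator has $\mathbb P(d(\hat U,U)>t)\le1/4$ for every $M\in\mathcal M(r,\lambda,h)$ and every noise law satisfying Assumption 1.

### 2.1 Overview of the Proposed Algorithm

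Low-leverage nodes can be divided into groups, each of which supplies an independent instrument for the others. The few high-leverage nodes must be shared by all groups. We construct the instruments so that this sharing causes an explicit bias, determined by $O(r)$ sums of variances.

**Algorithm 1.**

1. Average the networks and compute the leading eigenvectors.
2. Split the nodes into a small set $H$ and four balanced groups (Lemma 3).
3. Compute an instrument $B_k$ from $H$ and each group, using (3).
4. Estimate the noise levels of the rows in $H$ (Section 4).
5. Subtract the bias and normalize, using (7) and (8).

If a step is undefined, the algorithm returns zero. The following theorem summarizes our results on the eigenspace.

**Theorem 1.** *Let $n\ge C_0$, $\lambda\ge C_0\sigma\sqrt{n/N}$ and $C_0p/n\le h\le1$. Then $\mathfrak R_N$ has the following order.*

| Networks | Rank | Leverage | Order of $\mathfrak R_N$ |
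|---|---|---|---|
| $N=1$ | any | $h\le1/2-\epsilon$ | $\rho$ |
| $N=1$ | $r\ge2$ | $h\ge1/2+\epsilon$ | $\rho+\sigma^2n/\lambda^2$ |
| $N=1$ | $r=1$ | $h\le1-\epsilon$ | $\rho$ |
| $N=1$ | $r=1$ | $h=1$ | $\rho+(\sigma^3n/\lambda^3)^{1/2}$ |
| $N\ge2$ | any | any | $\rho/\sqrt N$ |

The upper bounds are Lemma 2 and Theorems 6 and 7, none of which needs the lower bound on $h$. The lower bounds are Theorem 10.

To see the size of the effect, take $\lambda\asymp\sigma\sqrt n$ and $h=1$. One network gives error of order $n^{-1/4}$ in rank one and of constant order in rank two. Two networks give $\sqrt{\log n/n}$ in both cases.

From now on, $Y=M+W$ denotes the average of the networks, and **we rename $\sigma/\sqrt N$ as $\sigma$**, also in $\rho$. Then $W$ satisfies Assumption 1 and $\lambda\ge C_0\sigma\sqrt n$. We write $s_{ij}=\mathbb EW_{ij}^2$. Assumptions 1 and 2 are in force unless stated otherwise.

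## 3 Spectral Initialization and Node Splitting

Let $(\check U,\check\Lambda)$ be the leading eigenpairs of $Y$. We begin with a version of the usual leave-one-out bound (Abbe et al., 2020; Chen et al., 2021b) that does not involve $\kappa$.

**Lemma 2.** *With probability $1-O(n^{-10})$, there is an orthogonal $O$ such that $\|\check U-UO\|\le\eta/3$ and, for all $i$,*
$$\|\check U_i-U_iO\|\lesssim\rho+\frac{\sigma^2n}{\lambda^2}\|U_i\|.$$

**Definition 2.** A *split* is a partition $[n]=H\cup V_0\cup V_1\cup V_2\cup V_3$. Its coordinate projections are $P_H,P_0,\dots,P_3$, and $\bar P_k=P_H+P_k$. It is *balanced* if
$$\big\|\check U^\top\big(P_k-\tfrac14(I-P_H)\big)\check U\big\|\le\eta\qquad\text{for }k=0,1,2,3.$$
A family $\mathcal F$ of splits is *admissible* if it is independent of the data, $\log|\mathcal F|\lesssim p$, and every member has $|H|\lesssim r$.

Balance depends on the data. Choosing from an admissible family lets us handle that dependence by a union bound. The family is only a device for the analysis, so it may depend on $U$.

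**Lemma 3.** *There are an admissible family $\mathcal F$ and a randomized procedure, using only $\check U$, that returns a balanced member of $\mathcal F$ with probability $1-O(n^{-10})$.*

The procedure hashes the low-leverage nodes into $O(r)$ cells and assigns the cells to groups. A balanced assignment exists by the higher-rank form of the Kadison–Singer theorem (Marcus et al., 2015; Brändén, 2018).

Given a split, let $Q_k$ project onto the leading eigenvectors of $P_kYP_k$ within $\mathbb R^{V_k}$, with $Q_k=P_k$ if $|V_k|<r$. Let $(B_k,\Theta_k)$ be the leading eigenpairs, within $\mathbb R^{H\cup V_k}$, of
$$\tilde Y_k=\bar P_kY\bar P_k-(P_k-Q_k)Y(P_k-Q_k).\tag{3}$$
In words, we keep the subnetwork on $H\cup V_k$ and truncate its $V_k\times V_k$ block to rank $r$. Put
$$T_k=U^\top B_k,\qquad K_k=P_HB_k\Theta_k^{-1},\qquad D_k=\operatorname{diag}\Big(\mathbf 1\{i\in H\}\sum_{j\in V_k}s_{ij}\Big)_{i\le n}.$$

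**Lemma 4.** *Let $\mathcal F$ be admissible. With probability $1-O(n^{-10})$, the following hold for all its balanced members and all distinct $g,k,l\in\{0,1,2,3\}$.*

*(a) $\|T_k^{-1}\|\le3$, $\|K_k\|\le10/\lambda$ and $\|(I-B_kB_k^\top)\bar P_kU\|\le\eta$.*

*(b) Each of $\|P_HWP_H\|$, $\|P_lWB_k\|_{2,\infty}$, $\|U^\top P_lWB_k\|$ and $\|B_l^\top P_lWP_kB_k\|$ is $O(\sigma\sqrt p)$.*

*(c) $\|P_HWP_kB_k-D_kK_k\|\lesssim\sigma\sqrt p$.*

*(d) $\|B_k^\top(WP_gW-D_g)B_l\|\lesssim\sigma^2\sqrt{np}$.*

Part (c) is the purpose of the truncation in (3). The bias is the single term $D_kK_k$, even when $\lambda\asymp\sigma\sqrt n$. The three lemmas are proved in Appendix B.

## 4 Recovery of the Noise Levels $D_k$

We need diagonal matrices $\hat D_k$, supported on $H$, such that
$$\max_k\|\hat D_k-D_k\|\lesssim\sigma^2\sqrt{np}.\tag{4}$$

### 4.1 Single Observation

Fix $g\in\{0,1,2,3\}$. For $l\ne g$, let $J_l$ be an orthonormal basis of the range of $P_lB_l$. Set
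$$\Phi=\big[(e_i)_{i\in H},\ (\sqrt{4/3}\,J_l)_{l\ne g}\big],\qquad S=\Phi^\top YP_gY\Phi.$$
Group the $O(r)$ columns of $\Phi$ into *blocks*, one for each $i\in H$ and one for each $J_l$. The noise contributes to $S$ the block-diagonal matrix
$$\mathcal D=\sum_{j\in V_g}\Phi^\top\operatorname{diag}(s_{1j},\dots,s_{nj})\Phi,$$
whose blocks indexed by $H$ are the entries of $D_g$.

Let $\Pi$ project onto the orthogonal complement of the range of $\Phi^\top\check U$. Put $b_t=2^{1-t}\sigma^2n$ and $\delta=C_1\sigma^2\sqrt{np}$, for a large constant $C_1=C_1(\epsilon)$. Start from $D^{(0)}=0$. While $\eta b_t\ge\delta$, define the symmetric matrix $\Sigma_t=\Pi\Sigma_t\Pi$ by
$$y^\top\Sigma_ty=\min_{x\in\ker\Pi}\Big\{(x+y)^\top(S-D^{(t)})(x+y)+\frac{b_t}{\eta}\|x\|^2\Big\},\qquad y\in\operatorname{ran}\Pi,\tag{5}$$
and update
$$D^{(t+1)}=D^{(t)}+\operatorname*{arg\,min}_{\Delta\text{ symmetric, block diagonal}}\|\Sigma_t-\Pi\Delta\Pi\|.\tag{6}$$
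Here (5) is a regularized Schur complement and (6) is a small semidefinite program. The loop ends after $O(\log n)$ steps, and we read $\hat D_g$ from the last iterate.

If all variances are known to be equal, we instead replace each $s_{ij}$ in $D_k$ by $\hat s=n^{-2}\|Y-\check U\check\Lambda\check U^\top\|_F^2$.

### 4.2 Multiple Observations

For $N\ge2$, we replace $s_{ij}$ in $D_k$ by
$$\hat s_{ij}=\frac1{N(N-1)}\sum_{a}\big(Y^{(a)}_{ij}-Y_{ij}\big)^2.$$

**Theorem 5.** *Suppose that (i) $N=1$ and $h\le1/2-\epsilon$, or (ii) $N=1$ and all variances are equal, or (iii) $N\ge2$. With probability $1-O(n^{-10})$, the corresponding estimator satisfies (4) for every balanced member of a given admissible family.*

The proof is in Appendix C.

**Remark 1.** Saunderson et al. (2012) found the same constant $1/2$ for noiseless diagonal-plus-low-rank decomposition. Iterative correction of a diagonal is the idea behind HeteroPCA (Zhang et al., 2022; Zhou and Chen, 2025). Two features are specific to our problem. Compression by $\Phi$ lowers the fluctuation of the Gram matrix from $\sigma^2n$ to $\sigma^2\sqrt{np}$. Also, the low-rank part of $S$ can have arbitrarily large and arbitrarily small eigenvalues, and (5) tolerates both.

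## 5 Estimating the Common Structure

### 5.1 Eigenspace Estimation

For $k=1,2,3$, define
$$Z_k=YB_k-\hat D_kK_k,\qquad G_k=B_0^\top Z_k-K_0^\top\hat D_0B_k,\qquad X_k=Z_kG_k^{-1}.\tag{7}$$
Outside the rows in $V_k$, each $X_k$ estimates the same matrix $UT_0^{-\top}$. For each label $g\in\{H,0,1,2,3\}$, fix distinct $a(g),b(g)\in\{1,2,3\}\setminus\{g\}$. Let $X=\sum_gP_gX_{a(g)}$ and $X'=\sum_gP_gX_{b(g)}$, with sums over all five labels. Our estimator is
$$\hat U=X\Big(\frac{\Gamma+\Gamma^\top}2\Big)^{-1/2},\qquad\Gamma=X^\top X'-\sum_{g=0}^3G_{a(g)}^{-\top}B_{a(g)}^\top\hat D_gB_{b(g)}G_{b(g)}^{-1}.\tag{8}$$
Normalizing by a symmetrized cross-product is an idea of Yan and Levin (2025b), who form the product from two additional networks.

**Theorem 6.** *In each case of Theorem 5, Algorithm 1 satisfies, with probability $1-O(n^{-10})$,*
$$d(\hat U,U)\lesssim\frac{\sigma\sqrt{r+\log n}}{\lambda}.$$

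In rank one, a separate argument reaches leverage above $1/2$.

**Theorem 7.** *Let $N=r=1$. There is an estimator that, with probability at least $3/4$, satisfies $d(\hat U,U)\lesssim\rho+(\sigma^3n/\lambda^3)^{1/2}$. If $h\le1-\epsilon$, the bound improves to $d(\hat U,U)\lesssim\rho$.*

### 5.2 Entrywise Estimation

Draw $\lceil15\log n\rceil$ *random splits*, each with $H=\emptyset$ and with nodes assigned to the four groups independently and uniformly. If none is balanced, return $\hat M=Y$. Otherwise take the first balanced one. For $i\le j$, choose by a fixed rule distinct $k,l$ with $i,j\notin V_k\cup V_l$, and set
$$\hat M_{ij}=\hat M_{ji}=e_i^\top YB_k\,(B_l^\top YB_k)^{-1}B_l^\top Ye_j.\tag{9}$$
This is a cross-fitted form of the skeleton approximation (Goreinov et al., 1997).

**Theorem 8.** *There is a constant $c>0$ such that, for every $N\ge1$ and every $h$, with probability $1-O(n^{-10})$,*
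$$\|\hat M-M\|_\infty\lesssim\omega\,\sigma\sqrt{h\log n}+\frac{\sigma^2(hr+\log n)}{\lambda}.$$
*Here $\omega=1$ if $h\le c/\log(2r)$, and otherwise $\omega=h^{-1/2}\lesssim\sqrt{\log(2r)}$.*

The second term is absorbed by the first when $r\le\sqrt n$ and either $h\ge p/n$ or $\lambda\ge\sigma\sqrt{n\log n}$. Thus the eigengap ratio in (2) is not intrinsic to the problem.

For bounded rank and condition number, the same estimators also handle the noise class of Yan and Levin (2025b).

**Proposition 9.** *Let $N=1$ and $r,\kappa=O(1)$. In place of Assumption 1, let the $W_{ij}$, $i\le j$, be independent and centered, with $s_{ij}\le\sigma^2$ and $|W_{ij}|\le L$. Suppose that $\sigma\le L\lesssim\sigma/\sqrt{h\log n}$ and $\lambda\ge C_0\sigma\sqrt{n\log n}$. Use the first balanced random split in both (8) and (9), with $\hat D_k=0$. With probability $1-O(n^{-4})$,*
$$d(\hat U,U)\lesssim\frac{\sigma\sqrt{\log n}}{\lambda},\qquad\|\hat M-M\|_\infty\lesssim\sigma\sqrt{h\log n}.$$

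Theorems 6–8 and Proposition 9 are proved in Appendix D.

### 5.3 Minimax Lower Bounds

**Theorem 10.** *Let $C_0p/n\le h\le1$. The following hold even if the noise is known to be Gaussian with $s_{ij}\in[\sigma^2/4,\sigma^2]$.*

*(a) For every $N$, $\mathfrak R_N\gtrsim\rho$. Moreover, every estimator has $\|\hat M-M\|_\infty\gtrsim\sigma\sqrt{h\log n}$ with probability at least $1/2$ for some $M\in\mathcal M(r,\lambda,h)$.*

*(b) If $r\ge2$ and $h\ge1/2+\epsilon$, then $\mathfrak R_1\gtrsim\sigma^2n/\lambda^2$.*

*(c) If $r=1$ and $h=1$, then $\mathfrak R_1\gtrsim(\sigma^3n/\lambda^3)^{1/2}$.*

The proof is in Appendix E. Part (a) is a standard Fano argument. Its terms without logarithms are familiar; see Yan and Levin (2024, 2025b). Part (b) embeds in a network the classical non-identifiability of the Gaussian errors-in-variables model (Reiersøl, 1950).

## 6 Discussion

For row-wise estimation of the shared eigenspace, the benefit of a second network is that it identifies the noise levels of the high-leverage nodes. When all leverage scores stay below $1/2$, one network already identifies them accurately enough. Several questions remain.

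**Statistical limits.** We do not determine the rate inside the windows around $h=1/2$ and, in rank one, just below $h=1$. Theorem 10(b) uses an indefinite signal, so a positive semidefinite constraint may change the answer. For growing rank, the factor $\omega$ and the second term in Theorem 8 have no matching lower bound. We have not revisited the support recovery part of Yan and Levin (2025b).

**Computation.** Every step takes polynomial time except the assignment of cells in Lemma 3, where exhaustive search has $e^{O(r)}$ candidates. That search is polynomial for $r=O(\log n)$, and random splits replace it when $h\le c/\log(2r)$. Our analysis accepts any balanced assignment, so recent algorithms for higher-rank Kadison–Singer partitions (Jadbabaie et al., 2026) are natural substitutes. We do not rely on them.

## References

Abbe, E., Fan, J., Wang, K. and Zhong, Y. (2020). Entrywise eigenvector analysis of random matrices with low expected rank. *Ann. Statist.* 48.

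Bao, Z., Cheong, K. M., Li, Y. and Qiu, J. (2026). Spike estimation from heteroscedastic noise via random splitting. arXiv:2609.11169.

Brändén, P. (2018). Hyperbolic polynomials and the Kadison–Singer problem. arXiv:1809.03255.

Chen, Y., Cheng, C. and Fan, J. (2021a). Asymmetry helps: eigenvalue and eigenvector analyses of asymmetrically perturbed low-rank matrices. *Ann. Statist.* 49.

Chen, Y., Chi, Y., Fan, J. and Ma, C. (2021b). Spectral methods for data science: a statistical perspective. *Found. Trends Mach. Learn.* 14.

Cheng, C., Wei, Y. and Chen, Y. (2021). Tackling small eigen-gaps: fine-grained eigenvector estimation and inference under heteroscedastic noise. *IEEE Trans. Inform. Theory* 67.

Goreinov, S., Tyrtyshnikov, E. and Zamarashkin, N. (1997). A theory of pseudoskeleton approximations. *Linear Algebra Appl.* 261.

Jadbabaie, A., Saberi, A. and Sra, S. (2026). Kadison–Singer partitions and Bilu–Linial graph signings in polynomial time. arXiv:2609.23855.

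Liu, F., Wang, K. and Wang, W. (2026). Geometric bias in eigenspace perturbation under random heterogeneous noise. arXiv:2606.11263.

Marcus, A., Spielman, D. and Srivastava, N. (2015). Interlacing families II: mixed characteristic polynomials and the Kadison–Singer problem. *Ann. of Math.* 182.

Reiersøl, O. (1950). Identifiability of a linear relation between variables which are subject to error. *Econometrica* 18.

Saunderson, J., Chandrasekaran, V., Parrilo, P. and Willsky, A. (2012). Diagonal and low-rank matrix decompositions, correlation matrices, and ellipsoid fitting. *SIAM J. Matrix Anal. Appl.* 33.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Yan, H. and Levin, K. (2024). Coherence-free entrywise estimation of eigenvectors in low-rank signal-plus-noise matrix models. arXiv:2410.24195.

Yan, H. and Levin, K. (2025a). Improved dependence on coherence in eigenvector and eigenvalue estimation error bounds. arXiv:2502.09840.

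Yan, H. and Levin, K. (2025b). Estimating multiple weighted networks with node-sparse differences and shared low-rank structure. arXiv:2506.15915.

Zhang, A., Cai, T. T. and Wu, Y. (2022). Heteroskedastic PCA: algorithm, optimality, and applications. *Ann. Statist.* 50.

Zhou, Y. and Chen, Y. (2025). Deflated HeteroPCA: overcoming the curse of ill-conditioning in heteroskedastic PCA. *Ann. Statist.* 53.

# Appendix

## A Auxiliary Results

Implicit constants never depend on $C_0$, which is chosen last. Since $p\le2n$, we may therefore take $\rho$ and $\sigma\sqrt n/\lambda$ to be as small as needed.

**Concentration.** Each of the next two bounds holds with probability at least $1-2e^{-t}$. They follow from a $1/4$-net together with the sub-Gaussian tail bound and Bernstein's inequality, respectively (Vershynin, 2018, Sections 4.4 and 4.6). For fixed matrices $A$ and $B$,
$$\|A^\top WB\|\lesssim\sigma\|A\|\|B\|\sqrt{\operatorname{rank}A+\operatorname{rank}B+t}.\tag{10}$$
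For at most $n$ independent centered vectors $z_j\in\mathbb R^q$ whose unit projections are $O(\sigma)$-sub-Gaussian,
$$\Big\|\sum_j\big(z_jz_j^\top-\mathbb Ez_jz_j^\top\big)\Big\|\lesssim\sigma^2\big(\sqrt{n(q+t)}+q+t\big).\tag{11}$$
By (10), we may work throughout on the event $\|W\|\le C\sigma\sqrt n\le\eta\lambda/20$.

**Perturbation.** Let $A$ be symmetric of rank $r$, with range projector $P$ and nonzero eigenvalues of modulus at least $a$. Let $E$ be symmetric with $\|E\|\le a/4$. The leading eigenpairs $(B,\Theta)$ of $A+E$ satisfy
$$\|\Theta^{-1}\|\le2/a,\qquad\|BB^\top-P\|\le2\|E\|/a.\tag{12}$$
This follows from Weyl's inequality and the identity $(I-P)B=(I-P)EB\Theta^{-1}$.

**Partition theorem** (Brändén, 2018, Section 1, who credits an independent proof to M. Cohen). If positive semidefinite matrices $A_b$ of any rank satisfy $\sum_bA_b=I$ and $\operatorname{tr}A_b\le\tau$, they can be partitioned into four classes, each with sum of norm at most $(1+2\sqrt\tau)^2/4$. The conclusion extends to $\sum_bA_b\preceq I$ by adding matrices of small trace.

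## B Proofs for Spectral Initialization and Node Splitting

### B.1 Proof of Lemma 2

Put $w=\|W\|/\lambda$ and let $O$ be the polar factor of $U^\top\check U$. By (12), $\|(I-UU^\top)\check U\|\le2w$. Hence $\|U^\top\check U-O\|\le4w^2$ and $\|\check U-UO\|\le3w\le\eta/3$.

Let $W^{[i]}$ be $W$ with row and column $i$ set to zero. Let $\check U^{[i]}$ contain the leading eigenvectors of $M+W^{[i]}$, and let $R$ project onto their orthogonal complement. Put $a_i=\|W_i\check U\|$. We have
$$R\check U\check\Lambda=R(M+W^{[i]})R\check U+R(W-W^{[i]})\check U,\qquad\|R(M+W^{[i]})R\|\le\|W\|.$$
Since $\|\check\Lambda^{-1}\|\le2/\lambda$, it follows that $\|R\check U\|\le4(a_i+\|W\|\|\check U_i\|)/\lambda$.

Row $W_i$ is independent of $\check U^{[i]}$. So (10) gives, for all $i$,
$$a_i\le\|W_i\check U^{[i]}\|+\|W\|\|R\check U\|\le C\sigma\sqrt p+4w\big(a_i+\|W\|\|\check U_i\|\big).$$
Thus $a_i/\lambda\lesssim\rho+w^2\|\check U_i\|$. Also,
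$$\|U^\top W\check U\|\le\|U^\top WU\|+2w\|W\|\lesssim\lambda(\rho+w^2).$$
Row $i$ of the identity $(I-UU^\top)\check U=(I-UU^\top)W\check U\check\Lambda^{-1}$ now yields
$$\|\check U_i-U_iO\|\lesssim\rho+w^2\big(\|U_i\|+\|\check U_i\|\big).$$
Insert $\|\check U_i\|\le\|U_i\|+\|\check U_i-U_iO\|$ and absorb the last term into the left side. ∎

### B.2 Proof of Lemma 3

**Step 1: High-leverage nodes.** Let $\alpha=\eta/6$, $\theta=\alpha^3/2$ and $m_i=\|\check U_i\|^2$. Set $H=\{i:m_i>\theta\}$. Lemma 2 gives $\|\check U_i\|\le2\|U_i\|+\sqrt\theta/2$. Therefore $H$ lies in the deterministic set $H^\star=\{i:\|U_i\|^2>\theta/16\}$, which has at most $16r/\theta$ elements.

**Step 2: Cells.** Give each node an independent uniform position in $[0,1)$. The mass of an interval is the sum of $m_i$ over the nodes $i\notin H$ in it. Starting from $[0,1)$, repeatedly bisect every interval of mass greater than $2\theta$.

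If an interval has mass $m>2\theta$, its nodes satisfy $\sum_{i\ne j}m_im_j\ge m(m-\theta)>2\theta^2$. For a dyadic interval of length $2^{-\ell}$, this sum has expectation at most $r^24^{-\ell}$ given the data. By Markov's inequality, the expected number of bisections is at most
$$\sum_{\ell\ge0}\min\{2^\ell,(r/\theta)^22^{-\ell}\}\le4r/\theta.$$
Make $\lceil15\log n\rceil$ independent draws of the positions. With probability at least $1-n^{-10}$, one draw needs at most $8r/\theta$ bisections. Its final intervals divide $H^c$ into cells.

**Step 3: Balance.** For a cell $b$, let $A_b=\sum_{i\in b}\check U_i^\top\check U_i$. Then $\operatorname{tr}A_b\le\alpha^3$ and $A=\sum_bA_b\preceq I$. Apply the partition theorem, with $\tau=\alpha^2$, to the matrices $(A+\alpha I)^{-1/2}A_b(A+\alpha I)^{-1/2}$. The four class sums $A_{(k)}$ of the original matrices satisfy
$$A_{(k)}\preceq\tfrac14(1+2\alpha)^2(A+\alpha I)\preceq A/4+2\alpha I.$$
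They add up to $A$, so also $A_{(k)}\succeq A/4-6\alpha I$. The resulting split is balanced.

**Step 4: Counting.** The output is determined by a subset of $H^\star$, one of the draws, a binary tree with at most $8r/\theta$ internal vertices, and a four-coloring of its leaves. Let $\mathcal F$ contain every split so described. This family is independent of the data, and $\log|\mathcal F|\lesssim r+\log\log n$. ∎

### B.3 Proof of Lemma 4

Condition on $\mathcal F$. We apply (10) and (11) to each fixed split with $t=\log|\mathcal F|+11\log n\lesssim p$, and then take a union bound. Splits with $|H\cup V_k|<r$ are never balanced and may be discarded. For a fixed split, $Q_k$ depends only on $P_kWP_k$, and $B_k=\bar P_kB_k$ depends only on $\bar P_kW\bar P_k$. We never condition on balance.

**Part (a).** For a balanced split, $\|\check U-UO\|\le\eta/3$ implies
$$\big\|U^\top P_kU-\tfrac14U^\top(I-P_H)U\big\|\le2\eta,\qquad U^\top\bar P_kU\succeq I/5.\tag{13}$$
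So $\bar P_kM\bar P_k$ has rank $r$ and nonzero eigenvalues of modulus at least $\lambda/5$. The term subtracted in (3) has norm at most $\|W\|$ by Weyl's inequality. Hence $\|\tilde Y_k-\bar P_kM\bar P_k\|\le2\|W\|$, and (12) gives the last two claims. The first follows from $T_kT_k^\top\succeq(1/5-\eta^2)I$.

**Part (b).** We have $|H|\lesssim r$. The block $P_lW\bar P_k$ is independent of $B_k$, and $P_lWP_k$ is independent of $(B_k,B_l)$. Apply (10) conditionally.

**Part (c).** Since $(P_k-Q_k)YQ_k=0$, we have $(P_k-Q_k)\tilde Y_k=(P_k-Q_k)YP_H$. The eigenvector equation for $B_k$ then gives $(P_k-Q_k)B_k=(P_k-Q_k)YK_k$. Equivalently,
$$P_kB_k=P_kWK_k+R_k,\qquad R_k=Q_k(B_k-YK_k)+P_kMK_k.$$
The first equation shows $\|R_k\|\le1+\|W\|\|K_k\|\le2$. The second shows that the columns of $R_k$ lie in $\operatorname{ran}Q_k+\operatorname{ran}(P_kU)$. This subspace of $\mathbb R^{V_k}$ has dimension at most $2r$ and is independent of $P_HWP_k$. Applying (10) to its projector gives $\|P_HWR_k\|\lesssim\sigma\sqrt p$.

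Next, (11) with $z_j=P_HWe_j$, $j\in V_k$, gives $\|P_HWP_kWP_H-D_k\|\lesssim\sigma^2\sqrt{np}$. Consequently,
$$P_HWP_kB_k-D_kK_k=(P_HWP_kWP_H-D_k)K_k+P_HWR_k=O(\sigma\sqrt p).$$

**Part (d).** Given $(B_k,B_l)$, the vectors $z_j=[B_k,B_l]^\top We_j$, $j\in V_g$, are independent. The supports of $B_k$ and $B_l$ meet only in $H$. Hence the off-diagonal block of $\sum_j\mathbb Ez_jz_j^\top$ is $B_k^\top D_gB_l$, and (11) applies. ∎

## C Proof of Theorem 5

We use the union bound of Appendix B.3 throughout.

In case (iii), $\hat s_{ij}$ has mean $s_{ij}$ and sub-exponential norm $O(\sigma^2)$. For fixed $i$, these variables are independent over $j$. Bernstein's inequality gives (4).

In case (ii), let $s$ be the common variance. The matrix $\check U\check\Lambda\check U^\top-M$ has rank at most $2r$ and norm at most $2\|W\|$, so its Frobenius norm is $O(\sigma\sqrt{nr})$. Bernstein's inequality gives $\|W\|_F^2=n^2s+O(\sigma^2n\sqrt{\log n})$. Hence $|\hat s-s|\lesssim\sigma^2\sqrt{p/n}$, which gives (4).

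It remains to treat case (i). Put $F=\Phi^\top U$ and $\check F=\Phi^\top\check UO^\top$, with $O$ from Lemma 2. Then $\|F-\check F\|\le\eta$ and $\ker\Pi=\operatorname{ran}\check F$.

**Step 1: Identifiability.** We have
$$(I-J_lJ_l^\top)P_lU=(I-J_lJ_l^\top)P_l(I-B_lB_l^\top)\bar P_lU,$$
which has norm at most $\eta$ by Lemma 4(a). Since $F^\top F=U^\top P_HU+\frac43\sum_{l\ne g}U^\top J_lJ_l^\top U$, (13) gives $\|F^\top F-I\|\le9\eta$.

Let $x$ be a unit vector supported in one block. If that block is a node of $H$, then $\|F^\top x\|^2\le h\le1/2-\epsilon$. Otherwise, $\|F^\top x\|^2\le\frac43(\frac14+2\eta)\le1/2-\epsilon$. In both cases,
$$\|(I-\Pi)x\|^2\le\frac{\|\check F^\top x\|^2}{\lambda_{\min}(\check F^\top\check F)}\le\frac{1/2-\epsilon+2\eta}{1-11\eta}\le\frac{1-\epsilon}2.$$

A symmetric block-diagonal $\Delta$ has a unit eigenvector $x$ in one block with eigenvalue $\pm\|\Delta\|$. For $y=\Pi x/\|\Pi x\|$, we have $\langle x,y\rangle^2\ge(1+\epsilon)/2$. Therefore
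$$\|\Pi\Delta\Pi\|\ge|y^\top\Delta y|\ge\big(2\langle x,y\rangle^2-1\big)\|\Delta\|\ge\epsilon\|\Delta\|.\tag{14}$$

**Step 2: Two one-sided bounds.** The matrix $\Phi$ vanishes on the rows in $V_g$ and is independent of $P_gW(I-P_g)$. Let $\Omega$ project onto $\operatorname{ran}(P_gU)$. By (10) and (11), for $C_1$ large,
$$\|\Phi^\top WP_gW\Phi-\mathcal D\|\le\delta/2,\qquad\|\Omega W\Phi\|^2\le\delta/2.$$
Now $v^\top Sv=\|P_gU\Lambda F^\top v+P_gW\Phi v\|^2$. Projecting away from $\operatorname{ran}\Omega$ shows that this is at least $\|P_gW\Phi v\|^2-\|\Omega W\Phi v\|^2$. It equals $\|P_gW\Phi v\|^2$ when $F^\top v=0$. Thus
$$S-\mathcal D\succeq-\delta I,\qquad v^\top(S-\mathcal D)v\le\delta\|v\|^2\quad\text{whenever }F^\top v=0.\tag{15}$$

**Step 3: Contraction.** We prove by induction that $\|\mathcal D-D^{(t)}\|\le b_t$. This holds at $t=0$, because $\|\mathcal D\|\le\frac43\sigma^2n$.

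Suppose it holds at a step with $\delta\le\eta b_t$. Write $b=b_t$ and $\Delta=\mathcal D-D^{(t)}$, and fix a unit vector $y\in\operatorname{ran}\Pi$. By (15), the objective in (5) is at least
$$y^\top\Delta y-\eta b-2b\|x\|+\frac b{2\eta}\|x\|^2\ \ge\ y^\top\Delta y-3\eta b.$$
In particular, the minimum exists.

For an upper bound, take $x=-\check F(F^\top\check F)^{-1}(F-\check F)^\top y$. Then $x\in\ker\Pi$ and $\|x\|\le2\eta$. Since $\check F^\top y=0$, we also have $F^\top(x+y)=0$. By (15), the objective at this $x$ is at most
$$y^\top\Delta y+2\delta+4\eta b+4\eta^2b+4\eta b\le y^\top\Delta y+11\eta b.$$

Hence $\|\Sigma_t-\Pi\Delta\Pi\|\le11\eta b$. The minimizer $\hat\Delta$ in (6) therefore satisfies $\|\Pi(\hat\Delta-\Delta)\Pi\|\le22\eta b$. By (14), $\|\hat\Delta-\Delta\|\le22\eta b/\epsilon\le b/2$, which completes the induction. The loop ends with $b_t<\delta/\eta$, and (4) follows. ∎

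## D Proofs of the Upper Bounds for the Common Structure

### D.1 Proof of Theorem 6

Work on the events of Lemmas 3 and 4 and Theorem 5.

**Step 1: Corrected products.** By Lemma 4(a), Lemma 4(c) and (4), for $k=0,\dots,3$,
$$\|P_HWP_kB_k-\hat D_kK_k\|\lesssim\sigma\sqrt p.\tag{16}$$
For $k\ge1$, let $E_k=Z_k-MB_k=WB_k-\hat D_kK_k$. Lemma 4(b) and (16) give $\|P_HE_k\|\lesssim\sigma\sqrt p$. On the other rows, $P_gE_k=P_gWB_k$. Moreover,
$$G_k-T_0^\top\Lambda T_k=B_0^\top P_HE_k+B_0^\top P_0WP_kB_k+(P_HWP_0B_0-\hat D_0K_0)^\top B_k=O(\sigma\sqrt p).$$
The inverse of $T_0^\top\Lambda T_k$ has norm at most $9/\lambda$, so $\|G_k^{-1}\|\le18/\lambda$.

Put $T=T_0^{-\top}$, whose singular values lie in $[1,3]$. Then
$$\Lambda T_kG_k^{-1}=T\,(T_0^\top\Lambda T_k)\,G_k^{-1}=T+O(\rho).$$
This identity is the reason that $\kappa$ does not appear.

**Step 2: Decomposition.** Since $X_k=U\Lambda T_kG_k^{-1}+E_kG_k^{-1}$, we obtain
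$$X=UT+\Xi+O(\rho),\qquad\Xi=\sum_{g=0}^3P_gWB_{a(g)}G_{a(g)}^{-1}.$$
Lemma 4(b) gives $\|\Xi\|_{2,\infty}\lesssim\rho$ and $\|U^\top\Xi\|\lesssim\rho$. Also $\|\Xi\|\lesssim\|W\|/\lambda\lesssim1$. The same statements hold for $X'$ and the corresponding $\Xi'$.

**Step 3: Normalization.** It follows that $X^\top X'=T^\top T+\Xi^\top\Xi'+O(\rho)$, where
$$\Xi^\top\Xi'=\sum_{g=0}^3G_{a(g)}^{-\top}B_{a(g)}^\top WP_gWB_{b(g)}G_{b(g)}^{-1}.$$
By Lemma 4(d) and (4), this differs from the sum subtracted in (8) by $O(\sigma^2\sqrt{np}/\lambda^2)=O(\rho)$. Hence $\Gamma=T^\top T+O(\rho)$.

The map $A\mapsto A^{-1/2}$ is Lipschitz in operator norm on $\{A\succeq I/2\}$. Therefore
$$\|\hat U-UT(T^\top T)^{-1/2}\|_{2,\infty}\lesssim\rho.$$
Finally, $T(T^\top T)^{-1/2}$ is orthogonal. ∎

### D.2 Proof of Theorem 7

Write $u=U$ and $\check u=\check U$. If $\|\check u\|_\infty^2\le1/3$, run Algorithm 1 with $\epsilon=1/10$. On the event of Lemma 2, this branch is taken only if $\|u\|_\infty^2\le2/5$, so Theorem 6 applies.

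Otherwise, select a coordinate $i$ maximizing $|\check u_i|$. Then $u_i^2\ge1/4$. At most four coordinates have this property. So it suffices to prove the bound with probability $0.99$ for each fixed one, say $i=1$.

Write $M=m\,xx^\top$ with $x=(1,v^\top)^\top$. Then $|m|\ge\lambda/4$ and $\nu=\|v\|^2\le3$. Let $y=mv+w$ be the first column of $Y$ below the diagonal, and let $Y'=mvv^\top+W'$ be the remaining principal submatrix. Define
$$\hat\nu=\Big(\frac{y^\top Y'y}{Y_{11}^3}\Big)_+^{1/2},\qquad\hat u=\frac{(1,\ y^\top/Y_{11})^\top}{\sqrt{1+\hat\nu}}.$$
The matrix $W'$ is independent of $y$. So, with probability at least $0.99$,
$$|W_{11}|+|w^\top v|\lesssim\sigma,\quad\|w\|_\infty\lesssim\sigma\sqrt{\log n},\quad\|w\|^2\lesssim\sigma^2n,\quad|y^\top W'y|\lesssim\sigma\|y\|^2.$$

Put $\zeta=\sigma/\lambda$. Then $Y_{11}/m=1+O(\zeta)$ and $\|y/Y_{11}-v\|_\infty\lesssim\rho$. From
$$y^\top Y'y/m^3=(\nu+w^\top v/m)^2+y^\top W'y/m^3$$
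we obtain
$$|\hat\nu-\nu|\max\{\nu,|\hat\nu-\nu|\}\le|\hat\nu^2-\nu^2|\lesssim\zeta\nu+\zeta^2+\zeta^3n.$$
Hence $|\hat\nu-\nu|\lesssim\zeta+(\zeta^3n)^{1/2}$. If $h\le1-\epsilon$, then $\nu\ge\epsilon$, and $\zeta^2n\le1$ gives $|\hat\nu-\nu|\lesssim\zeta$. Both claims follow from $u=\pm x/\sqrt{1+\nu}$. ∎

### D.3 Proof of Theorem 8

**Step 1: Existence of a balanced split.** For a random split, $U^\top P_kU-I/4$ is a sum of independent centered matrices. Each has norm at most $h$, and the variance parameter is at most $h$. The matrix Bernstein inequality (Vershynin, 2018, Theorem 5.4.1) gives
$$\mathbb P\big(\|U^\top P_kU-I/4\|>\eta/3\big)\le2r\exp(-c'\eta^2/h).$$
If $h\le c/\log(2r)$, this is at most $1/8$. Since $\|\check U-UO\|\le\eta/3$, one of the draws is then balanced with probability $1-O(n^{-10})$.

For larger $h$, the estimator may return $Y$. Its error is then $\|W\|_\infty\lesssim\sigma\sqrt{\log n}$, as claimed.

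**Step 2: Error on a balanced split.** There are only $O(\log n)$ candidates, so a union bound lets us treat the split as fixed. Put
$$G=B_l^\top YB_k,\quad E=B_l^\top WB_k,\quad a=B_k^\top We_i,\quad b=B_l^\top We_j,\quad x=T_l^{-1}U_i^\top,\quad y=T_k^{-1}U_j^\top.$$
By Lemma 4, $\|x\|,\|y\|\le3\sqrt h$ and $\|E\|,\|b\|\lesssim\sigma\sqrt p$. Thus $\|G^{-1}\|\lesssim1/\lambda$. Substituting
$$e_i^\top YB_k=x^\top(G-E)+a^\top,\qquad B_l^\top Ye_j=(G-E)y+b,\qquad M_{ij}=x^\top(G-E)y$$
into (9) gives
$$\hat M_{ij}-M_{ij}=a^\top y+x^\top b-x^\top Ey+(a-E^\top x)^\top G^{-1}(b-Ey).$$

Given $(B_k,B_l)$, the vectors $x,y$ are fixed. The quantities $a,b,E$ are then independent, because they use disjoint sets of edges. The first three terms are therefore $O(\sigma\sqrt{h\log n})$.

Conditioning on everything except $a$ gives $|a^\top G^{-1}(b-Ey)|\lesssim\sigma\rho\sqrt{\log n}$. Conditioning on everything except $b$ gives the same bound for $|x^\top EG^{-1}b|$. Finally, $|x^\top EG^{-1}Ey|\lesssim h\sigma^2p/\lambda$. These bounds hold for all $i,j$ with probability $1-O(n^{-10})$.

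Since $h\ge r/n$, we have $\rho\le\sqrt h+\sigma\sqrt{\log n}/\lambda$, and the theorem follows. ∎

### D.4 Proof of Proposition 9

We use two results of Chen et al. (2021b) for this noise class. Their Theorem 3.4 gives $\|W\|\lesssim\sigma\sqrt n+L\sqrt{\log n}\lesssim\sigma\sqrt n$ with probability $1-O(n^{-10})$. Their Theorem 4.2 assumes $L\lesssim\sigma\sqrt{n/(\mu\log n)}$ and $\lambda\ge C\sigma\sqrt{n\log n}$. It bounds the $d$-error of the spectral estimator by $C\sigma(\kappa\sqrt{\mu r}+\sqrt{r\log n})/\lambda$ with probability $1-O(n^{-5})$.

Our assumptions force $h\lesssim1/\log n$. Step 1 of Appendix D.3 and Lemma 4(a) use the noise only through $\|W\|$, so they still apply.

Consider any draw with $U^\top P_kU\succeq I/5$ for all $k$. This condition does not involve the data, and every balanced draw satisfies it. The matrix $P_kMP_k$ has leverage at most $5h$, signal strength at least $\lambda/5$ and bounded condition number. The quoted theorem, applied to $P_kYP_k$, gives $\|B_k\|_{2,\infty}\lesssim\sqrt h$.

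Since $H=\emptyset$, every remaining concentration step concerns boundedly many forms $x^\top WB_ky$ per row or entry. In each form, $x$, $y$ and $B_k$ are independent of the noise entries being summed. For Lemma 4(d), take $x$ to be a column of $P_gWB_l$, which has norm $O(\sigma\sqrt n)$. Bernstein's inequality gives
$$|x^\top WB_ky|\lesssim\big(\sigma\sqrt{\log n}+L\sqrt h\log n\big)\|x\|\|y\|\lesssim\sigma\sqrt{\log n}\,\|x\|\|y\|$$
with probability $1-O(n^{-13})$. These are the bounds used in Appendices D.1 and D.3, so both proofs carry over. ∎

## E Proof of Theorem 10

### E.1 Part (a)

Use Gaussian noise with equal variances. The average $Y$ is then sufficient, with $s_{ij}=\sigma^2$.

Let the columns of $U_\circ$ be the normalized indicators of $r$ disjoint sets of size $\lceil1/h\rceil$. They occupy at most $n/2$ rows, and each of these rows has squared norm in $[h/2,h]$. Let $A\in\mathbb R^{n\times r}$ be supported on a fixed set of $m=\lfloor n/2\rfloor$ other rows, with $\|A\|\le1$ and $\|A\|_{2,\infty}^2\le h$. Define
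$$M_A=\lambda(U_\circ+A)(U_\circ+A)^\top,\qquad U_A=(U_\circ+A)(I+A^\top A)^{-1/2}.$$
Then $M_A\in\mathcal M(r,\lambda,h)$, and $U_A$ is an orthonormal basis of its range. The Kullback–Leibler divergence from the model with $A=0$ is at most $2\lambda^2\|A\|_F^2/\sigma^2$.

First take the $m$ matrices $A=\gamma e_je_1^\top$, with $\gamma=c\sigma\sqrt{\log n}/\lambda$. The divergences are at most $2c^2\log n$. Comparing row norms shows that the $U_A$ are $\gamma/\sqrt2$-separated in $d$. The $M_A$ are $\lambda\gamma\sqrt{h/2}$-separated in $\ell_\infty$. For small $c$, Fano's inequality gives the entrywise claim and $\mathfrak R_N\gtrsim\sigma\sqrt{\log n}/\lambda$.

Next let the $m\times r$ block of $A$ be $\gamma=c\sigma/\lambda$ times a sign matrix. At least half of all sign matrices have norm $O(\sqrt n)$. A Hamming ball of radius $mr/4$ contains at most a fraction $e^{-mr/8}$ of all sign matrices. So we can select at least $e^{mr/8}/2$ valid matrices $A$ with $\|A-A'\|_F\ge\gamma\sqrt{mr}$. The divergences are at most $2c^2mr$.

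For every orthogonal $O$,
$$A-A'=\big(I-(U_\circ+A')U_\circ^\top\big)(U_A-U_{A'}O)(I+A^\top A)^{1/2}.$$
Hence $\|A-A'\|_F\le4\sqrt n\,d(U_A,U_{A'})$. Fano's inequality gives $\mathfrak R_N\gtrsim\sigma\sqrt r/\lambda$. ∎

### E.2 Part (b)

Let $m=\lfloor n/2\rfloor$, $\beta=2\lambda^2/m$ and $t=\sigma^2/(4\beta)$. Then $t\asymp\sigma^2n/\lambda^2$ and $t\le\epsilon$. Let $b$ have independent $\mathcal N(0,\beta)$ entries on $J=\{3,\dots,m+2\}$ and zeros elsewhere. Define
$$a_\pm=\sqrt{1/2\pm t}\,e_1+\sqrt{1/2\mp t}\,e_2,\qquad M_\pm=a_\pm b^\top+ba_\pm^\top+\lambda\sum_{k=1}^{r-2}z_kz_k^\top,$$
where the $z_k$ are normalized indicators of disjoint pairs of unused nodes.

With probability tending to one, $\|b\|\ge\lambda$ and $\|b\|_\infty^2\le\|b\|^2/2$. On this event, $M_\pm\in\mathcal M(r,\lambda,h)$. Its range has orthonormal basis $a_\pm,\ b/\|b\|,\ z_1,\dots,z_{r-2}$, so $\|U_1\|=\sqrt{1/2\pm t}$.

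For $j\in J$, take $(s_{1j},s_{2j})=(\sigma^2/2,\sigma^2)$ under $+$, and $(\sigma^2,\sigma^2/2)$ under $-$. All other variances equal $\sigma^2$. After integrating over $b$, the pairs $(Y_{1j},Y_{2j})$, $j\in J$, are independent centered Gaussian vectors. Under either sign their covariance is
$$\begin{pmatrix}\beta/2+3\sigma^2/4&\beta\sqrt{1/4-t^2}\\ \beta\sqrt{1/4-t^2}&\beta/2+3\sigma^2/4\end{pmatrix}.$$
The remaining entries are independent of these pairs and do not depend on the sign. So $Y$ has the same law under both mixtures.

The two values of $\|U_1\|$ differ by more than $t$, and $\big|\|\hat U_1\|-\|U_1\|\big|\le d(\hat U,U)$. An estimator with error at most $t/2$ with probability $3/4$ would produce two disjoint events, each of probability at least $3/4-o(1)$ under the same law. This is impossible, so $\mathfrak R_1\ge t/2$. ∎

### E.3 Part (c)

If $\lambda>\sigma n$, the claim follows from part (a). Otherwise, put $m=n-1$, $s^2=\sigma^2/2$ and $\alpha=c\sqrt{\lambda/(\sigma n)}\le c$, for a small constant $c$.

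Under the null, $M=\lambda e_1e_1^\top$, and the variances are $s^2$ off the diagonal and $2s^2$ on it. Under the alternative, draw $g\sim\mathcal N(0,\alpha s^2I_m)$ and set $M=\lambda xx^\top$ with $x=(1,g^\top/\lambda)^\top$. Lower the off-diagonal variances in the first row and column to $(1-\alpha)s^2$. All these signals lie in $\mathcal M(1,\lambda,1)$.

The event $\mathcal E=\{m/2\le\|g\|^2/(\alpha s^2)\le2m\}$ has probability tending to one. On it, the eigenvector $u=x/\|x\|$ satisfies
$$1-|u_1|\gtrsim\frac{\alpha\sigma^2n}{\lambda^2}=c\Big(\frac{\sigma^3n}{\lambda^3}\Big)^{1/2}.\tag{17}$$

Let $y$ and $Y'$ be as in Appendix D.2. The pair $(Y_{11},y)$ has the same law in both models, with $y\sim\mathcal N(0,s^2I)$. The alternative restricted to $\mathcal E$ therefore has density
$$f=\mathbb E_{g\mid y}\big[\mathbf 1_{\mathcal E}(g)\,\ell_g(Y')\big]$$
relative to the null, where $\ell_g$ is the Gaussian likelihood ratio for the mean $gg^\top/\lambda$. Let $g,\tilde g$ be conditionally independent draws given $y$. Then $\mathbb E_0f=\mathbb P(\mathcal E)$ and
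$$\mathbb E_0f^2=\mathbb E\Big[\mathbf 1_{\mathcal E}(g)\mathbf 1_{\mathcal E}(\tilde g)\exp\frac{\langle g,\tilde g\rangle^2}{2s^2\lambda^2}\Big].$$

Unconditionally, the pairs $(g_j,\tilde g_j)$ are independent and Gaussian, with variances $\alpha s^2$ and correlation $\alpha$. Thus $\langle g,\tilde g\rangle=\alpha s^2(\alpha m+Z)$, where $Z$ is a sum of $m$ independent centered variables of bounded sub-exponential norm. When both indicators equal one, $|Z|\le3m$. Bernstein's inequality gives $\mathbb P(|Z|>z)\le2e^{-c'z^2/m}$ for $z\le3m$.

The exponent is at most
$$\frac{\alpha^4s^2m^2}{\lambda^2}+\frac{\alpha^2s^2Z^2}{\lambda^2}\le c^4+\frac{c^2Z^2}m.$$
Integrating the tail bound yields $\mathbb E_0f^2\le1+O(c^2)$. Hence $\mathbb E_0|f-1|\le1/10$ for small $c$ and large $n$.

Suppose an estimator had error at most $t$ with probability $3/4$ throughout the class, where $2t$ is below the separation in (17). The event $\{|\hat u_1|\ge1-t\}$ would have null probability at least $3/4$ and measure at most $1/4$ under $f\,d\mathbb P_0$. This contradicts $\mathbb E_0|f-1|\le1/10$. ∎
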